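# THE QUANTUM PARAMETERS IN RUAN'S CONJECTURE FOR $ADE$ SINGULARITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $[Y]$ be a projective orbifold with transversal $ADE$ singularities, of any type and with any monodromy, and let $Z$ be its crepant resolution. We find all the parameters $q$ for which the quantum corrected cohomology ring $H^*_\rho(Z)(q)$ is isomorphic to $H^*_{\rm CR}([Y])$ as an $H^*(Y)$-algebra. Either every $q$ has this property, or these parameters form a finite non-empty subset of the torus $|q_1|=\dots=|q_n|=1$, which we describe and count. They need not be roots of unity. The proof rests on a diffeomorphism, defined by the quantum product, between a Weyl alcove and a simplex.

Mathematics Subject Classification: Primary 14E15; Secondary 14N35, 17B22

## 0 Introduction

Chen and Ruan [CR] attached a graded ring $H^*_{\rm CR}([Y])$ to every almost complex orbifold; see [FG] for global quotients. If $[Y]$ is Gorenstein and $\rho:Z\to Y$ is a crepant resolution, the rational curves contracted by $\rho$ deform $H^*(Z)$ into a family of rings $H^*_\rho(Z)(q)$. Ruan [R] conjectured that the member with $q=(-1,\dots,-1)$ is the Chen-Ruan ring.

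Perroni [P] tested this for transversal $A_n$ singularities. He proved it for $A_1$ and showed that the value $-1$ has to be changed for $n\geq2$. For $A_2$, with trivial monodromy and an assumption on the Gromov-Witten invariants, he solved the equations for an isomorphism of a given symmetric form. He found exactly two parameters, $q_1=q_2=e^{\pm2\pi i/3}$ [P, Prop. 6.2]. An $A_3$ example was treated in [BMP].

Much is known about the equivariant local model $[\mathbb C^2/G]$. Bryan and Gholampour [BGh] computed the quantum cohomology of its resolution and predicted the parameter $q_l=\exp(2\pi i d_l/|G|)$, where the $d_l$ are the degrees of the irreducible representations. Their prediction was proved in type $A$ by Coates, Corti, Iritani and Tseng [CCIT] and in type $D$ by Hu [H]. Its ring-theoretic part was recently proved in all types by Li and Perroni [LP]. Each of these results verifies one prescribed value of $q$.

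Here we determine *all* the values of $q$, for every projective orbifold with transversal $ADE$ singularities (Th. 2.5). We ask only that the isomorphism be graded and $H^*(Y)$-linear, and the linearity cannot be dropped (Ex. 6.3). Let $K$ be the determinant of the normal bundle of the singular locus. If $c_1(K)=0$ rationally, every $q$ works. Otherwise there are finitely many solutions, and they all satisfy $|q_l|=1$. For trivial monodromy their number is as follows.

| $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $n!$ | $2^{n-3}n!\binom{n+1}{4}$ | $17280\cdot140$ | $1451520\cdot1680$ | $696729600\cdot45360$ |

The $n!$ solutions in type $A$ are roots of unity, and we give an explicit isomorphism for each. This settles [P, Conj. 1.9], which holds after a correction of signs (Cor. 6.1). In type $D_4$ only $48$ of the $240$ solutions are roots of unity (Prop. 6.2).

The paper is organized as follows. Section 1 formulates the problem and Section 2 states the main theorem. In Section 3 we express both rings through Frobenius algebras of dimension $n+1$, and in Section 4 we study these algebras. The theorem is proved in Section 5. Section 6 contains examples.

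### Notation

$Y$ is an irreducible complex projective variety, and $\iota:S\to Y$ is the inclusion of its singular locus. Cohomology has complex coefficients, and $i=\sqrt{-1}$.

## 1 The cohomological crepant resolution conjecture

We recall the definition of the ring $H^*_\rho(Z)(q)$ from [R], [P]. Its underlying space is $H^*(Z)$, and its product is dual, under the Poincaré pairing, to the triple product
$$\int_Z\gamma_1\gamma_2\gamma_3+\sum_{\beta\neq0,\ \rho_*\beta=0}\Psi^Z_\beta(\gamma_1,\gamma_2,\gamma_3)\,q^\beta .$$
Here $\Psi^Z_\beta$ is the genus zero Gromov-Witten invariant. In our situation the series is a rational function of $q$. The ring is an $H^*(Y)$-algebra through $\rho^*$, and $H^*_{\rm CR}([Y])$ is one through its untwisted sector.

**Definition 1.1.** A parameter $q$ is *admissible* if $H^*_\rho(Z)(q)$ and $H^*_{\rm CR}([Y])$ are isomorphic as graded $H^*(Y)$-algebras.

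Compatibility with $\rho^*$ is also required in the formulation of Bryan and Graber [BGr].

## 2 Orbifolds with $ADE$ singularities

We assume that $Y$ has transversal $ADE$ singularities in the sense of [P]. That is, $S$ is smooth and connected, and along $S$ the variety $Y$ is locally $\mathbb C^k\times\mathbb C^2/G$ for a non-trivial finite group $G\subset SL(2,\mathbb C)$. Let $[Y]$ be the associated orbifold and $\rho:Z\to Y$ the crepant resolution [P, Prop. 4.2].

### 2.1 Roots and monodromy

Let $\tilde R$ be the minimal resolution of $\mathbb C^2/G$. Its exceptional curves $E_1,\dots,E_n$ correspond to the simple roots $\alpha_1,\dots,\alpha_n$ of a root system. We denote by $V$ the complex span of the roots, with the form $(\alpha_l,\alpha_m)=-E_l\cdot E_m$.

The McKay correspondence [GV] indexes the irreducible representations of $G$ by $I=\{0,\dots,n\}$, with $0$ the trivial one. If $d_l$ are their degrees, the highest root is $\sum_{l\ge1}d_l\alpha_l$.

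Let $\mathcal N$ and $\mathcal C$ be the normalizer and the centralizer of $G$ in $GL(2,\mathbb C)$. The group $\mathcal C$ is $GL(2,\mathbb C)$ in type $A_1$, the diagonal torus in type $A_n$ with $n\ge2$, and the group of scalars otherwise. Its image is the identity component of $\mathcal N/G$. The group of components of $\mathcal N/G$ is the automorphism group of the Dynkin diagram, and the McKay correspondence is equivariant for it.

The orbifold normal bundle of $S$ has the form $[(P\times\mathbb C^2)/\mathcal N]$, for a principal $\mathcal N/G$-bundle $P\to S$. The *monodromy group* $\Gamma$ is the image of $\pi_1(S)$ in $\pi_0(\mathcal N/G)$. Let $S'\to S$ be the corresponding Galois cover. For a representation $W$ of $\Gamma$ we put
$$H^*(S,W)=(H^*(S')\otimes W)^\Gamma .$$

**Notation 2.1.** The orbits of $\Gamma$ in $I$ are $O_0=\{0\},O_1,\dots,O_r$. We put $s_j=|O_j|$, and $m_j=d_l$ for $l\in O_j$. We write $V=V^\Gamma\oplus V'$ for the orthogonal decomposition.

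A character of $\mathcal C$ defines a rational class of type $(1,1)$ on $S'$. Half the determinant gives $t=\frac12c_1(K)\in H^2(S)$.

**Notation 2.2.** In type $A_n$ put $N=n+1$ and $e_a={\rm diag}(e^{2\pi ia/N},e^{-2\pi ia/N})$. We number the chain of exceptional curves so that $E_1$ meets the strict transform of the first axis. We identify $V$ with $\{u\in\mathbb C^N:\sum u_k=0\}$, where $(\alpha_l,u)=u_l-u_{l+1}$.

For $n\ge2$ the two diagonal characters give classes $t_1=t+\tau$ and $t_2=t-\tau$. The involution $\sigma$ of the diagram acts by
$$(\sigma u)_k=-u_{N+1-k},\qquad \sigma e_a=e_{N-a},$$
and it sends $\tau$ to $-\tau$ when $\sigma\in\Gamma$. If $\Gamma=1$, the line bundles $M$ and $L$ of [P] have classes $Nt_1$ and $Nt_2$. In types $A_1$, $D$ and $E$ we put $\tau=0$.

### 2.2 Two Frobenius algebras

By a *Frobenius algebra* we mean a finite-dimensional commutative algebra with a linear form $\theta$ such that $(a,b)=\theta(ab)$ is non-degenerate. If it is semisimple, with primitive idempotents $\epsilon_j$, its *weights* are the numbers $\eta_j=\theta(\epsilon_j)$. They determine it up to isomorphism.

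Let $B$ be the center of $\mathbb C[G]$, with $\theta(\sum a_gg)=a_1/|G|$. Its primitive idempotents form the $\Gamma$-set $I$, and its weights are $d_l^2/|G|^2$.

There is one quantum parameter for each of the orbits $O_1,\dots,O_r$. We therefore let $q$ vary in
$$\Omega=\{q\in(\mathbb C^n)^\Gamma:\ q^\alpha\ne1\text{ for all positive roots }\alpha\},$$
where $q^\alpha=\prod q_l^{a_l}$ for $\alpha=\sum a_l\alpha_l$. Zero coordinates are allowed. Put
$$c_\alpha=-i\,\frac{1+q^\alpha}{1-q^\alpha}.$$

**Definition 2.3.** Let $A_q=\mathbb C\oplus V$, with unit $1$, with $\theta(1)=1/|G|$ and $\theta(V)=0$, and with the product
$$uv=|G|\,(u,v)+\sum_{\alpha>0}c_\alpha(\alpha,u)(\alpha,v)\,\alpha\qquad(u,v\in V).$$

By [BGh, Th. 1], this is the $\mathbb C^*$-equivariant quantum cohomology of $\tilde R$ with the equivariant parameter set to $-i$. In particular it is associative. The group $\Gamma$ acts on it by automorphisms.

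### 2.3 The main theorem

We consider two sets of parameters, where $\cong$ denotes isomorphism of Frobenius algebras:
$$\mathcal Q_1=\{q\in\Omega: A_q\cong B\ \ \Gamma\text{-equivariantly}\},\qquad \mathcal Q_2=\{q\in\Omega: A_q^\Gamma\cong B^\Gamma\}.$$
Clearly $\mathcal Q_1\subset\mathcal Q_2$, with equality if $\Gamma=1$. Let $\nu_2$ be the number of distinct rearrangements of the sequence $(s_0m_0^2,\dots,s_rm_r^2)$. Let $\nu_1$ be the number of those obtained by permuting only indices with the same $s_j$.

**Definition 2.4.** We call $[Y]$ *degenerate* if the following three conditions hold: $\Gamma\ne1$; $t\cup H^*(S,V')=0$; and $\tau=0$ or the type is $A_2$.

This happens, for instance, when $S$ is an elliptic curve and $\Gamma\neq1$.

**Theorem 2.5.** *Let $[Y]$ be a projective orbifold with transversal $ADE$ singularities.*

1. *If $c_1(K)=0$, every $q\in\Omega$ is admissible.*
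2. *If $c_1(K)\ne0$, the set of admissible parameters is $\mathcal Q_2$ when $[Y]$ is degenerate, and $\mathcal Q_1$ otherwise.*
3. *The sets $\mathcal Q_1$ and $\mathcal Q_2$ lie in the torus $|q_1|=\dots=|q_n|=1$, and*
$$|\mathcal Q_k|=\nu_k\cdot r!\prod_{j=1}^rs_jm_j\qquad(k=1,2).$$

In particular an admissible parameter always exists. Taking $q=0$, we see that $H^*(Z)$ itself is isomorphic to $H^*_{\rm CR}([Y])$ over $H^*(Y)$ if and only if $c_1(K)=0$.

All types occur with $c_1(K)\ne0$. Indeed, take an ample line bundle $\mathcal L$ on a smooth projective $S$ of positive dimension, and resolve the singularities at infinity of $\mathbb P(\mathcal O\oplus\mathcal L\otimes\mathbb C^2)/G$.

## 3 Chen-Ruan cohomology and quantum corrections

In this section we show that the two rings have the same shape.

Let $W$ be a representation of $\Gamma$ with an invariant non-degenerate symmetric form. Let $C$ and $D$ be symmetric trilinear forms on $W$ such that $C$ and $\tau\otimes D$ are invariant. Define two products on $W$ by
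$$(u\circ v,w)=C(u,v,w),\qquad (u\bullet v,w)=D(u,v,w).$$

**Notation 3.1.** We denote by $\mathcal R(W,C,D)$ the space $H^*(Y)\oplus H^{*-2}(S,W)$ with the following product. The ring $H^*(Y)$ acts on the second summand through $\iota^*$, and
$$(a\otimes u)(b\otimes v)=(u,v)\,\iota_*(ab)+ab\,t\otimes(u\circ v)+ab\,\tau\otimes(u\bullet v).\tag{1}$$
Formula (1) is extended bilinearly and applied to invariant tensors.

Thus the two summands are orthogonal, the pairing on the second is $(u,v)\int_Sab$, and the triple product on the second is
$$\int_Sabc\,\bigl(t\,C(u,v,w)+\tau\,D(u,v,w)\bigr).\tag{2}$$
Here $\int_S=|\Gamma|^{-1}\int_{S'}$. The form $D$ is needed only in type $A_n$ with $n\ge2$.

**Proposition 3.2.** *We have $H^*_{\rm CR}([Y])=\mathcal R(B_0,C_{\rm CR},D_{\rm CR})$, where $B_0=\ker\theta\subset B$ and $C_{\rm CR}(u,v,w)=\theta(uvw)$. The number $D_{\rm CR}(e_a,e_b,e_c)$ is $-1/N$ if $a+b+c=N$, is $1/N$ if $a+b+c=2N$, and is $0$ otherwise.*

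**Proof.** The union of the twisted sectors is $[(P\times(G\setminus1))/\mathcal N]$. It has age $1$ and cohomology $H^*(S,B_0)$. A triple product with an untwisted factor has obstruction bundle of rank $0$. This gives the module structure and the pairing.

Now let $g_1g_2g_3=1$ with all $g_k\neq1$. Each such triple contributes with weight $1/|G|$. Its obstruction space is $(H^1(\Sigma,\mathcal O)\otimes\mathbb C^2)^{\langle g_1,g_2\rangle}$, where $\Sigma\to\mathbb P^1$ is the associated Galois cover. The dimension of this space is the sum of the three ages minus the codimension [CR], [FG], that is $3-2=1$.

Scalars act on this line with weight $1$, so in types $D$ and $E$ its Chern class is $t$. In type $A$ we apply the dimension formula to each coordinate axis. For $(e_a,e_b,e_c)$ the class is then $t_2$ if $a+b+c=N$ and $t_1$ if $a+b+c=2N$, as in [P, Th. 3.12]. ∎

**Proposition 3.3.** *We have $H^*_\rho(Z)(q)\cong\mathcal R(V,C_q,D)$ over $H^*(Y)$, where $\alpha_l$ corresponds to $-iE_l$ and*
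$$C_q(u,v,w)=\sum_{\alpha>0}c_\alpha(\alpha,u)(\alpha,v)(\alpha,w),\qquad D(u,v,w)=-iN\sum_{k=1}^Nu_kv_kw_k .$$

Note that $C_q(u,v,w)=\theta(uvw)$ in $A_q$. In type $A$ the proposition contains [P, Conj. 5.1].

**Proof.** *Step 1.* The normalization $\tilde E$ of the exceptional divisor is a $\mathbb P^1$-bundle $\pi:\tilde E\to\tilde S$ over a finite étale cover of $S$, and $H^*(\tilde S)=H^*(S,V)$. Let $j:\tilde E\to Z$ be the natural map.

The maps $\rho^*$ and $-i\,j_*\pi^*$ come from a morphism $\mathbb C_Y\oplus\iota_*V[-2]\to R\rho_*\mathbb C_Z$. It is an isomorphism on stalks because the Cartan matrix is invertible. Hence $H^*(Z)=H^*(Y)\oplus H^{*-2}(S,V)$.

The projection formula gives the required values of the classical triple products with a factor in $H^*(Y)$. These have no quantum corrections. Indeed, on contracted stable maps $\rho\circ ev$ does not depend on the marked point, so the integrand is pulled back from the moduli space with two marked points. It remains to prove (2).

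*Step 2.* We use deformation to the normal cone, a standard reduction for extremal invariants (compare [LLW]). Deform $[Y]$ over $\mathbb A^1$ to the orbifold normal bundle of $S$. The coarse total space is quasi-projective. Along $S\times\mathbb A^1$ it is locally $\mathbb C^k\times\mathbb C^2/G\times\mathbb A^1$, compatibly with the projection.

Its crepant resolution is therefore smooth over $\mathbb A^1$, with general fiber $Z$ and special fiber $Z_0=P\times_{\mathcal N/G}\tilde R$. The exceptional divisor is proper over $\mathbb A^1$, and so are the moduli spaces of non-constant contracted stable maps of given degree. The classes $j_*\pi^*a$ extend to the family. By deformation invariance, their classical and quantum triple products can be computed on $Z_0$. Since rational curves lift to étale covers, we may also pull back to $S'$ and divide by $|\Gamma|$.

*Step 3.* Over $S'$ the structure group is $\mathcal C/(\mathcal C\cap G)$. A genus zero map to a fiber has no obstructions in the base directions, so the moduli spaces and their virtual classes are those of $\tilde R$, twisted by $P$. Hence the integral along the fibers of three exceptional divisor classes is the image in $H^2(S')$ of their $\mathcal C$-equivariant triple product on $\tilde R$. The latter is a linear form in $t$ and $\tau$.

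We compute it with $\alpha_l$ standing for $E_l$. For the action of the scalars, [BGh, §§2–3] gives the value
$$-t\sum_{\alpha>0}\frac{1+q^\alpha}{1-q^\alpha}(\alpha,u)(\alpha,v)(\alpha,w).$$

To find the coefficient of $\tau$ in type $A$, we put $t=0$. The invariants of non-zero degree are divisible by $t_1+t_2$ [M, §2.2], so they vanish. There are $N$ fixed points $p_k$, each with tangent weights $\pm N\tau$. The class $E_l$ restricts to $N\tau$ at $p_l$, to $-N\tau$ at $p_{l+1}$, and to $0$ elsewhere. Localization gives $-N\tau\sum u_kv_kw_k$.

Multiplying both terms by $(-i)^3$ gives (2). ∎

## 4 The algebras $A_q$

### 4.1 The Euler element

The *Euler element* $\mathcal E$ of a Frobenius algebra $A$ is defined by $\theta(\mathcal Ea)={\rm tr}(a\,\cdot)$. It is the sum of the squares of an orthonormal basis. Let $\Pi(z)$ be the characteristic polynomial of multiplication by $\mathcal E$. The first part of the next lemma is well known [A].

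**Lemma 4.1.** *Assume $\theta(1)=1/|G|$. For $u,v\in W=\ker\theta$, let $u\circ v$ be the orthogonal projection of $uv$ to $W$.*

1. *$A$ is semisimple if and only if $\Pi(0)\ne0$. In that case the roots of $\Pi$ are the inverses of the weights.*
2. *The quadratic form $u\mapsto{\rm tr}_W\bigl((u\circ)^2\bigr)$, taken up to isometries of $W$, determines $\Pi$.*

**Proof.** 1. The trace form is non-degenerate exactly when $\mathcal E$ is invertible, and then $\mathcal E=\sum\epsilon_j/\eta_j$.

2. Multiplication by $u\in W$ sends $1$ to $u$ and $v\in W$ to $|G|(u,v)+u\circ v$. Hence
$$\theta(\mathcal Eu^2)=2|G|(u,u)+{\rm tr}_W\bigl((u\circ)^2\bigr).\tag{3}$$
So the given form determines the characteristic polynomial $\Pi_0$ of the $W$-to-$W$ block of multiplication by $\mathcal E$. By Cramer's rule, $\Pi_0/\Pi=|G|\,\theta((z-\mathcal E)^{-1})$. On the other hand,
$$z\,\theta\bigl((z-\mathcal E)^{-1}\bigr)=\theta(1)+\theta\bigl(\mathcal E(z-\mathcal E)^{-1}\bigr)=\frac1{|G|}+\frac{\Pi'}{\Pi}.$$
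Thus $z\Pi_0=\Pi+|G|\Pi'$. The operator $1+|G|\frac d{dz}$ is injective on polynomials, so $\Pi_0$ determines $\Pi$. ∎

### 4.2 Positive weights

**Proposition 4.2.** *Let $q\in\Omega$. If $A_q^\Gamma$ is semisimple with positive real weights, then $|q_l|=1$ for all $l$.*

**Proof.** Suppose not. We define a non-zero vector $y\in V_{\mathbb R}^\Gamma$ as follows. If no $q_l$ vanishes, put $(\alpha_l,y)=-\log|q_l|$. Otherwise put $(\alpha_l,y)=1$ when $q_l=0$, and $(\alpha_l,y)=0$ when $q_l\ne0$. Since
$${\rm Im}\,c_\alpha=-\frac{1-|q^\alpha|^2}{|1-q^\alpha|^2},$$
the number $b_\alpha=(\alpha,y)\,{\rm Im}\,c_\alpha$ is negative for every positive root with $(\alpha,y)\ne0$.

Let a bar denote conjugation with respect to $\mathbb R\oplus V_{\mathbb R}$. For $0\neq a\in A_q$, Def. 2.3 gives
$$(a,\bar a)>0,\qquad{\rm Im}\,(ya,\bar a)=\sum_{\alpha>0}b_\alpha|(\alpha,a)|^2\le0 .\tag{4}$$

Write $y=\sum y_j\epsilon_j$ in terms of the primitive idempotents of $A_q^\Gamma$. Taking $a=\epsilon_j$ in (4) gives ${\rm Im}\,y_j\le0$. But $\sum\eta_jy_j=\theta(y)=0$ and all $\eta_j>0$, so every $y_j$ is real.

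By (4) again, a root with $(\alpha,y)\ne0$ is orthogonal to all the $\epsilon_j$, hence to $y$. This is absurd. ∎

Now write $q_l=e^{2\pi i(\alpha_l,x)}$ with $x\in V_{\mathbb R}$, so that $c_\alpha=\cot\pi(\alpha,x)$. For the moment $x$ need not be $\Gamma$-invariant. Recall that an *alcove* is a connected component of the set where $(\alpha,x)\notin\mathbb Z$ for all roots $\alpha$.

For $x$ in an alcove, $\mathbb R\oplus V_{\mathbb R}$ is a real algebra whose multiplication operators are symmetric for a positive definite form. It is therefore isomorphic to $\mathbb R^{n+1}$, and its weights are positive. As an alcove is convex, the primitive idempotents can be numbered as smooth functions $\epsilon_0,\dots,\epsilon_n$ on it.

**Theorem 4.3.** *For each alcove $\mathfrak a$, the weights define a diffeomorphism*
$$(\eta_0,\dots,\eta_n):\ \mathfrak a\longrightarrow\Bigl\{\eta\in\mathbb R_{>0}^{n+1}:\ \sum\eta_j=1/|G|\Bigr\}.$$

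**Proof.** *Step 1: the differential is injective.* The first identities are the usual ones for a semisimple Frobenius manifold [D]; what matters here is a sign. Put $T(a,b,c)=\theta(abc)$ and
$$F(a,b,c,d)=\pi\sum_{\alpha>0}\frac{(\alpha,a)(\alpha,b)(\alpha,c)(\alpha,d)}{\sin^2\pi(\alpha,x)} .$$
The form $F$ vanishes if one argument is $1$. Let a dot denote the derivative in a direction $v\in V_{\mathbb R}$. The bilinear form is constant, and $\dot T=-F(v,\cdot,\cdot,\cdot)$.

For distinct $j,k,l$, differentiating $T(\epsilon_j,\epsilon_k,\epsilon_l)=0$ gives $\dot T(\epsilon_j,\epsilon_k,\epsilon_l)=0$. Since $v$ is arbitrary, $F(\,\cdot\,,\epsilon_j,\epsilon_k,\epsilon_l)=0$. Inserting $1=\sum\epsilon_l$ in $F(1,\epsilon_j,\epsilon_j,\epsilon_k)=0$, we obtain for $j\ne k$
$$-F(\epsilon_j,\epsilon_j,\epsilon_j,\epsilon_k)=F(\epsilon_j,\epsilon_j,\epsilon_k,\epsilon_k)=:F_{jk}\ge0 .$$

Differentiating $\eta_j=(\epsilon_j,\epsilon_j)=T(\epsilon_j,\epsilon_j,\epsilon_j)$ gives $\dot\eta_j=-2\dot T(\epsilon_j,\epsilon_j,\epsilon_j)$. With $v=\sum v_k\epsilon_k$, this reads
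$$\dot\eta_j=2F(v-v_j1,\epsilon_j,\epsilon_j,\epsilon_j)=2\sum_{k\neq j}(v_j-v_k)F_{jk}.$$
Therefore
$$\sum_jv_j\dot\eta_j=2\sum_{j<k}(v_j-v_k)^2F_{jk}.$$

Suppose $\dot\eta=0$. Then $v_j=v_k$ whenever some root has $(\alpha,\epsilon_j)(\alpha,\epsilon_k)\ne0$. So every root is an eigenvector of multiplication by $v$. Non-orthogonal roots have the same eigenvalue, and the root system is irreducible. Hence $v$ acts on $V$ as a scalar $\lambda$. Then $(v,v)=\theta(\lambda v)=0$, and $v=0$.

*Step 2: the map is proper.* Let $x$ tend to a point $x^*\in\partial\mathfrak a$. Fix $x_0\in\mathfrak a$ and put $u=x_0-x^*$. If $(\alpha,x^*)\in\mathbb Z$, then $(\alpha,x-x^*)$ tends to $0$ with the sign of $(\alpha,u)\ne0$, so $c_\alpha(\alpha,u)^3\to+\infty$. The other terms of $C_q(u,u,u)$ stay bounded. Hence $C_q(u,u,u)\to+\infty$.

On the other hand, if $u=\sum u_j\epsilon_j$, then
$$C_q(u,u,u)=\sum\eta_ju_j^3\le(u,u)^{3/2}\,(\min_j\eta_j)^{-1/2}.$$
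Therefore $\min_j\eta_j\to0$.

A proper local diffeomorphism is a covering. The source is connected and the target is simply connected, so the theorem follows. ∎

**Corollary 4.4.** *Part 3 of Th. 2.5 holds. Moreover, for $q\in\mathcal Q_2$ the primitive idempotents of $A_q$ form a $\Gamma$-set isomorphic to $I$.*

**Proof.** By Prop. 4.2, each $q\in\mathcal Q_2$ comes from a unique $x$ in the unit cube of $V_{\mathbb R}^\Gamma$. The coordinates on this cube are $x_j=(\alpha_l,x)$ for $l\in O_j$, $j\geq1$.

The alcove $\mathfrak a$ containing $x$ is $\Gamma$-stable. The affine Weyl group acts simply transitively on alcoves, so the element taking the fundamental alcove $\mathfrak a_0$ to $\mathfrak a$ commutes with $\Gamma$. Hence $\mathfrak a^\Gamma$ is congruent to
$$\mathfrak a_0^\Gamma=\Bigl\{x_j>0,\ \sum_{j\geq1} s_jm_jx_j<1\Bigr\}.$$
Comparing volumes, we see that the cube is divided into $r!\prod s_jm_j$ such simplices.

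The idempotents over $\mathfrak a$ form a $\Gamma$-set whose permutation character is that of $\mathbb C\oplus V$, hence that of $I$. This determines the $\Gamma$-set. That is clear if $|\Gamma|\le3$. If $\Gamma=\mathfrak S_3$, there are five elements in three orbits and a $3$-cycle acts non-trivially, so the orbits have sizes $3,1,1$.

The diffeomorphism of Th. 4.3 is equivariant, so it maps $\mathfrak a^\Gamma$ bijectively onto the set of invariant weight vectors. The primitive idempotents of $A_q^\Gamma$ are the orbit sums, and the weights of $B^\Gamma$ are $s_jm_j^2/|G|^2$. Hence $\mathfrak a^\Gamma$ contains exactly $\nu_k$ points of $\mathcal Q_k$. ∎

### 4.3 The $A_n$-case

In type $A$ the isomorphism must also respect the form $D$. For the parameter $q_l=e^{2\pi i/N}$, the following computation is essentially in [CCIT] and [LP].

**Proposition 4.5.** *Let $z_1,\dots,z_N$ be the roots of $z^N=-1$ in any order, and let $q_l=z_{l+1}/z_l$. Then*
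$$e_a\mapsto-\frac iN\,(z_1^{-a},\dots,z_N^{-a})\qquad(1\le a\le n)\tag{5}$$
*defines an isomorphism $B\to A_q$ which identifies $D_{\rm CR}$ with $D$. Every $q\in\mathcal Q_1$ arises from an ordering for which (5) is $\Gamma$-equivariant.*

**Proof.** Put $f_a=(z_k^{-a})_k$. Then $(f_a,f_b)$ is $-N$ if $a+b=N$, and $0$ otherwise. Setting $w=z_l/z_k$ for the root $u\mapsto u_k-u_l$, we find
$$C_q(f_a,f_b,f_c)=-\frac i2\sum_kz_k^{-(a+b+c)}\sum_{w^N=1,\,w\ne1}\frac{1+w}{1-w}(1-w^{-a})(1-w^{-b})(1-w^{-c}).$$

The first sum is $-N$ if $a+b+c=N$, is $N$ if $a+b+c=2N$, and vanishes otherwise. In the first two cases the product of the three factors is $\sum_{p=a,b,c}(w^p-w^{-p})$. We have the elementary identity
$$\sum_{w^N=1,\,w\ne1}\frac{1+w}{1-w}\,w^p=2p-N\qquad(0<p<N).$$
So the second sum is $4(a+b+c)-6N$, and $C_q(f_a,f_b,f_c)=-iN^2$ in both cases. In the same two cases $D(f_a,f_b,f_c)$ equals $iN^2$ and $-iN^2$ respectively, and otherwise it is $0$. Rescaling by $-i/N$ gives the first assertion.

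The $N!$ orderings give $n!$ distinct parameters. By Cor. 4.4 for the trivial group, these are all the $q$ with $A_q\cong B$.

Finally, suppose that $q$ is $\sigma$-invariant. Then $c=z_kz_{N+1-k}$ does not depend on $k$, and $c^N=1$. There is a square root $\lambda$ of $c$ with $\lambda^N=1$. This is clear for odd $N$. For even $N$, a square root with $\lambda^N=-1$ would be some $z_k$, and then $z_k=z_{N+1-k}$, which is impossible. After dividing all the $z_k$ by $\lambda$ we have $z_{N+1-k}=z_k^{-1}$, hence $\sigma f_a=f_{N-a}$. ∎

## 5 Proof of Theorem 2.5

Part 3 is Cor. 4.4. We write $\mathcal R_q=\mathcal R(V,C_q,D)$ and fix a point $q^0\in\mathcal Q_1$. A superscript $0$ refers to objects attached to $q^0$.

### 5.1 Construction of the isomorphisms

Let $q\in\mathcal Q_1$. There is an equivariant isometry $V\to B_0$ identifying $C_q$ with $C_{\rm CR}$. In type $A$, Prop. 4.5 provides one which also identifies $D$ with $D_{\rm CR}$. By Props. 3.2 and 3.3, $q$ is admissible.

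Thus an arbitrary $q$ is admissible exactly when $\mathcal R_q\cong\mathcal R_{q^0}$ over $H^*(Y)$. If $t=0$, the ring $\mathcal R_q$ does not depend on $q$. This proves part 1.

Let $[Y]$ be degenerate and $q\in\mathcal Q_2$. Restrict an isomorphism $A_q^\Gamma\to A_{q^0}^\Gamma$ to $V^\Gamma$, and extend it by the identity of $V'$. This equivariant isometry respects the first term of (2), since that term vanishes when a factor lies in $H^*(S,V')$. The second term is zero if $\tau=0$. In type $A_2$ the isometry is ${\rm id}$ or $-\sigma$, and both preserve $D$. Hence $q$ is admissible.

### 5.2 Admissible parameters lie in $\mathcal Q_2$

From now on $t\ne0$, and $\Phi:\mathcal R_q\to\mathcal R_{q^0}$ is an isomorphism of graded $H^*(Y)$-algebras. It is the identity in top degree, so it preserves the Poincaré pairing. It therefore preserves $\mathcal M=H^*(S,V)$, the orthogonal complement of $H^*(Y)$.

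Let $\phi$ be the restriction of $\Phi$ to $\mathcal M^0=V^\Gamma$. Since $\iota_*1\ne0$, formula (1) shows that $\phi$ is an isometry. We say that $\phi$ *respects* a form depending on $q$ if it pulls back the form for $q^0$ to the form for $q$.

*Type $A$ with $\Gamma=1$.* Let $w_1,\dots,w_n$ be an orthonormal basis of $V$. The vector $\sum w_l\bullet w_l$ is invariant under the Weyl group, so it is zero. The Euler element of $A_q$ is $\mathcal E=N^2+\sum w_l\circ w_l$. Hence, in $\mathcal R_q$,
$$\sum_l w_l^2=n\,\iota_*1+t\otimes(\mathcal E-N^2).$$
The left side does not depend on the orthonormal basis, and for $q^0$ the last term vanishes. So it vanishes for $q$, and $A_q\cong B$ by Lemma 4.1.

*The other cases.* Now either $\tau=0$, or the type is $A$ and $\Gamma=\{1,\sigma\}$. Let $h$ be an ample class on $Y$. We give $H^k(S')$ the bilinear form $b$ for which the Lefschetz decomposition is orthogonal and
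$$b(h^ja,h^ja')=(-1)^{p(p-1)/2}\int_Sh^{\dim S-p}aa'$$
for primitive classes $a,a'$ of degree $p$.

By the Hodge-Riemann relations, $b$ is a polarization. So $b(\omega,\omega)>0$ for every non-zero real $(1,1)$-class $\omega$. Moreover, the $b$-transpose $t^T$ of cup product with $t$ is its adjoint for a positive Hermitian form.

The induced form on $\mathcal M^k$ is defined by the action of $h$ and the Poincaré pairing. Hence $\Phi$ preserves it.

For $u\in V^\Gamma$, multiplication by $u$ followed by projection to $\mathcal M$ is the operator
$$L_u=t\otimes(u\circ)+\tau\otimes(u\bullet),$$
and $\Phi L_u=L^0_{\phi u}\Phi$. So $\phi$ respects the quadratic forms ${\rm tr}(L_u^TL_u\mid\mathcal M^k)$.

The first term of $L_u$ preserves $H^*(S,V^\Gamma)$ and $H^*(S,V')$. The second term, if present, exchanges them. So the mixed terms have trace zero.

The contribution of the second term alone does not depend on $q$. It is invariant under the centralizer of $\sigma$ in the Weyl group $\mathfrak S_N$. This centralizer acts on the coordinates $u_1,\dots,u_r$ of $V^\Gamma$ by all signed permutations, so the contribution is a multiple of $(u,u)$. We conclude that $\phi$ respects
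$$Q_k(u)={\rm tr}\bigl(t^Tt\otimes(u\circ)^2\mid\mathcal M^k\bigr)\qquad(k\ge0).\tag{6}$$

For $k=0$ this is $\frac{b(t,t)}{b(1,1)}\,{\rm tr}_{V^\Gamma}((u\circ)^2)$, and the constant is positive. Lemma 4.1, applied to $A_q^\Gamma$ and $A^\Gamma_{q^0}$, shows that $q\in\mathcal Q_2$.

This completes the proof if $\Gamma=1$ or if $[Y]$ is degenerate.

### 5.3 Non-trivial monodromy

Let $\Gamma\ne1$ and let $[Y]$ be non-degenerate. We have to show that $q\in\mathcal Q_1$. By Def. 2.4 there are two cases.

**Case 1: $t\cup H^k(S,V')\neq0$ for some $k$.** By Cor. 4.4, the primitive idempotents $\epsilon_j$ of $A_q^\Gamma$ are sums over orbits of sizes $s_j$. Let $\eta_j$ be their weights.

We have $V'=\bigoplus_{s_j>1}U_j$, where $U_j$ consists of the combinations of the $j$-th orbit whose coefficients have sum zero. The representations $U_j$ are all isomorphic. A vector $u\in V^\Gamma$ acts on $U_j$ as the scalar $(u,\epsilon_j)/\eta_j$. Hence
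$$Q_k(u)=a\,Q_0(u)+a'\sum_{s_j>1}(u,\epsilon_j)^2/\eta_j^2,$$
with constants $a$ and $a'>0$ that are the same for $q$ and $q^0$. So $\phi$ respects the last sum.

The projection of $\epsilon_j$ to $V^\Gamma$ has squared length $\eta_j-|G|\eta_j^2$. Taking the trace of the last sum, we find that $\sum_{s_j>1}1/\eta_j$ is the same for $q$ and $q^0$.

The numbers $|G|^2\eta_j$ are a rearrangement of the $s_jm_j^2$. In each type, the sum just found determines which of them lie on the non-trivial orbits.

- In type $D$ there is only one non-trivial orbit.
- In type $A$ the numbers are $1$ and $2$, and for $q^0$ all non-trivial orbits carry $2$.
- In type $E_6$ the numbers are $1,4,9,2,8$, and $\{2,8\}$ is the only pair whose inverses add up to $5/8$.

Thus the weights of $A_q^\Gamma$ and $B^\Gamma$ can be matched in a way that preserves the sizes of the orbits. This means that $q\in\mathcal Q_1$.

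**Case 2: type $A_n$ with $n\ge3$, and $\tau\ne0$.** Here $r\ge2$. The map $\phi$ respects the form
$$b(L_uv,L_{u'}v')=b(t,t)\,(u\circ v,u'\circ v')+b(\tau,\tau)\,(u\bullet v,u'\bullet v')\tag{7}$$
on $V^\Gamma$, and both coefficients are positive. We first show that it respects the two terms separately.

The algebra $A_q^\Gamma$ has one or two primitive idempotents $\epsilon$ of weight $1/N^2$, and the others have weight $2/N^2$. For the former, put $v_\epsilon=\epsilon-1/N\in V^\Gamma$. By (3) and (6), $\phi$ respects
$$\theta(\mathcal Eu^2)=\frac{N^2}2\Bigl((u,u)+N^2\sum_\epsilon(u,v_\epsilon)^2\Bigr).$$

If there are two such idempotents, then $v_\epsilon\pm v_{\epsilon'}$ are eigenvectors of the form $\sum_\epsilon(u,v_\epsilon)^2$. Their eigenvalues $(N-2)/N^3$ and $1/N^2$ are distinct and non-zero. So, whether there are one or two, $\phi$ sends a vector $v=v_\epsilon$ to $\pm v^0$, where $v^0$ is a vector of the same kind for $q^0$. Since $-\phi$ also respects (7), we may assume that $\phi v=v^0$.

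For $u\in V^\Gamma$ we have
$$v\circ u=N^2(u,v)\,v-u/N .\tag{8}$$
Hence $\phi$ respects $(v\circ u,v\circ u)$. By (7) it also respects
$$(v\bullet u,v\bullet u)=-N^2\sum_kv_k^2u_k^2+N(u,v)^2 .$$

The idempotents of $B^\Gamma$ of weight $1/N^2$ are $\frac1N\sum_{a=0}^n(\pm1)^ae_a$, the minus sign occurring only for even $N$. So (5) gives
$$v_k^0=-\frac i{N^2}\cdot\frac{1\pm z_k^{-1}}{1\mp z_k^{-1}} .$$
These $N$ numbers are distinct, and $v^0_{N+1-k}=-v_k^0$. Hence $(v_1^0)^2,\dots,(v_r^0)^2$ are distinct.

The isometry $\phi$ therefore conjugates a diagonal matrix to a diagonal matrix with distinct entries. So it is a signed permutation, that is, the restriction of some $w\in\mathfrak S_N$ commuting with $\sigma$. It follows that $\phi$ respects the second term of (7), and hence also the first.

By (8),
$$(u\circ u,v\circ u)=N^2(u,v)(v\circ u,u)-C_q(u,u,u)/N ,$$
so $\phi$ respects $C_q$ on $V^\Gamma$. In other words $C_q=C_{q^1}$ on $V^\Gamma$, where $q^1=w^{-1}q^0\in\mathcal Q_1$.

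It remains to see that the restriction of $C_q$ to $V^\Gamma$ determines $q$. The orbits of positive roots restrict to the linear forms $u_k\pm u_l$ for $k<l\le r$, to $2u_k$, and, for odd $N$, to $u_k$.

The coefficients of $u_k^2u_l$ and $u_ku_l^2$ determine $c_\alpha$, hence $q^\alpha$, for the forms $u_k\pm u_l$. As $r\geq 2$, products and quotients of these values give $q^\alpha$ for the forms $2u_k$. The coefficient of $u_k^3$ then gives $q^\alpha$ for the form $u_k$. Thus $q=q^1\in\mathcal Q_1$, and the proof of Th. 2.5 is complete. ∎

## 6 Examples

Throughout this section the monodromy is trivial.

### 6.1 The $A_n$-case

Inverting (5) and using $E_l=i\alpha_l$, we obtain for $q_l=z_{l+1}/z_l$ the ring isomorphism
$$H^*_\rho(Z)(q)\to H^*_{\rm CR}([Y]),\qquad E_l\mapsto\sum_{k=1}^n(z_{l+1}^k-z_l^k)\,e_k .\tag{9}$$
If $c_1(K)\neq0$, no other parameter is admissible. For $n=2$ this includes the two solutions of [P, Prop. 6.2].

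Conjecture 1.9 of [P] concerns $q_1=\dots=q_n=\zeta$, a primitive $N$-th root of unity, and the map
$$E_l\mapsto\sum_{k=1}^n\zeta^{lk}(\zeta^k+\zeta^{-k}-2)^{1/2}e_k .\tag{10}$$
For $n\geq2$, it prescribes the square roots whose imaginary parts have the sign of ${\rm Im}\,\zeta$.

**Corollary 6.1.** *Choose $\xi$ with $\xi^2=\zeta$ and $\xi^N=-1$. With the square roots $\xi^k-\xi^{-k}$, the map (10) is a ring isomorphism.*

*Assume that $n\ge2$ and that $c_1(L)$, $c_1(M)$ are not both zero. Then, with the square roots prescribed in [P], it is a ring isomorphism if and only if $\zeta=e^{\pm2\pi i/N}$.*

**Proof.** For the first assertion, take $z_l=\xi^{2l-1}$ in (9).

Write $\xi=e^{\pi im/N}$ with $m$ odd and $|m|<N$. The two versions of (10) differ by a map $e_k\mapsto\varepsilon_ke_k$, with $\varepsilon_k=\varepsilon_{N-k}=\pm1$. If this map is an automorphism, Prop. 3.2 gives $\varepsilon_{a+b}=\varepsilon_a\varepsilon_b$ for $a+b<N$, so $\varepsilon_k=\varepsilon_1^k$.

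If $\varepsilon_1=-1$, then $N$ is even and we replace $\xi$ by $-\xi$. So we may assume that all $\varepsilon_k=1$. Then $\sin(\pi mk/N)$ has constant sign for $0<k<N$, which forces $m=\pm1$. Conversely, for $m=\pm1$ the two versions agree. ∎

### 6.2 The $D_4$-case

**Proposition 6.2.** *In type $D_4$ with $c_1(K)\ne0$, exactly $48$ of the $240$ admissible parameters have finite order.*

**Proof.** The weights of $B$ are $1/64$, four times, and $1/16$. The torus contains $48$ alcoves, all conjugate under the Weyl group, and each has five admissible points. We show that exactly one of the five points in $\mathfrak a_0$ has finite order.

Let $\alpha_2$ be the central node. By the count in Cor. 4.4 for the group $\mathfrak S_3$, two of the five points satisfy
$$(\alpha_1,x)=(\alpha_3,x)=(\alpha_4,x)=a,\qquad(\alpha_2,x)=b.$$
Let $X_1,X_2,X_3$ be the cotangents of the angles $\pi a<\pi(a+b)<\pi(1-2a-b)$. These angles add up to $\pi$, so $\sum_{j<k}X_jX_k=1$. The point $x$ is thus determined by $s=\sum X_j>0$ and $p=sX_1X_2X_3$.

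By symmetry, $v=\alpha_1+\alpha_3-2\alpha_4$ is a multiple of $\epsilon+\epsilon'-2\epsilon''$, where $\epsilon,\epsilon',\epsilon''$ are the three idempotents permuted by $\mathfrak S_3$. They have weight $1/64$. Since $(v,v)=12$ and $C_q(v,v,v)=-48s$, we get $s^2=8$.

Next put $y=\sum_{\alpha>0}c_\alpha\alpha$. Then $\mathcal E=40+2y$ and $\theta(\mathcal E^2)=\sum1/\eta_j=272$, so $(y,y)=18$. The Weyl denominator $\prod_{\alpha>0}\sin\pi(\alpha,x)$ is an eigenfunction of the Laplacian with eigenvalue $-56\pi^2$. This gives
$$2\sum_{\alpha>0}\sin^{-2}\pi(\alpha,x)=(y,y)+56=74 .$$

The nine roots moved by $\mathfrak S_3$ contribute $3(s^2+1)=27$ to the sum, so the three fixed roots contribute $10$. The angles $\pi b$, $\pi(3a+b)$, $\pi(1-3a-2b)$ of the fixed roots also add up to $\pi$. Hence the sum $s'$ of their cotangents satisfies $s'^2=9$. On the other hand,
$$s'=\sum_{\rm cyclic}\frac{X_1X_2+1}{X_1-X_2}=\frac{3p-6}{(X_1-X_2)(X_2-X_3)(X_3-X_1)} .$$
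The formula for the discriminant of a cubic now gives
$$(p-2)^2=4-14p-\tfrac{27}8p^2 .$$
So the two points correspond to $p=0$ and $p=-16/7$.

For $p=0$ we get $a=1/8$ and $b=1/4$, a point of finite order. For $p=-16/7$ we get
$$\bigl|(1-q_1)(1-q_1q_2)(1-q_1^2q_2)\bigr|^2=\frac{64}{\prod(1+X_j^2)}=\frac{392}{81}.$$
This is not an algebraic integer, so $q$ has infinite order.

The symmetry group $\mathfrak S_4$ of $\mathfrak a_0$ preserves admissibility and finiteness of the order. Its fixed points have $X_3=0$. So the orbit of the second point consists of four admissible points of infinite order. ∎

### 6.3 Linearity over $H^*(Y)$ and roots of unity

**Example 6.3.** Let $Y=\mathbb P(1,1,2,2)$. It has transversal $A_1$ singularities along a line, and $\deg K=1$. The only admissible parameter is $q=-1$.

The ring $H^*_\rho(Z)(q)$ is determined by its cubic form on $H^2$. In the basis $c_1(\mathcal O(2)),E$, this form is
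$$2x^3-6xy^2-4\,\frac{1+q}{1-q}\,y^3 .$$
It has three distinct linear factors for all $q\ne0,1$. So all these rings are abstractly isomorphic to $H^*_{\rm CR}([Y])$, and the linearity in Def. 1.1 is necessary for Th. 2.5.

**Remark 6.4.** By [LP, Th. 1.1], which we have not used, the point $q_l=\exp(2\pi id_l/|G|)$ belongs to $\mathcal Q_1$. Props. 4.5 and 6.2 show that in types $A_n$ and $D_4$ its conjugates under the Weyl group are the only points of finite order in $\mathcal Q_1$. We have not decided whether this holds in types $D_n$ with $n\ge5$, and $E_6$, $E_7$, $E_8$.
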